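\documentclass[11pt]{article}
\usepackage{amssymb,amsmath,latexsym}
\allowdisplaybreaks
\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{defn}[thm]{Definition}
\numberwithin{equation}{section}
\def\pf{{\medskip\noindent {\bf Proof. }}}
\def\qed{{\hfill $\Box$ \bigskip}}
\def\sA{{\cal A}} \def\sE{{\cal E}} \def\sF{{\cal F}}
\def\sL{{\cal L}} \def\sV{{\cal V}}
\def\E{{\mathbb E}} \def\bR{{\mathbb R}}
\def\1{{\bf 1}} \def\K{{\bf K}} \def\J{{\bf J}}
\def\<{\langle} \def\>{\rangle} \def\eps{\varepsilon}

\begin{document}

\title{\Large\bf A necessary and sufficient condition for the
$L^p$-independence of spectra of generalized non-local Feynman-Kac semigroups}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We determine the symmetric Markov processes on a Lusin space for which
every bounded potential has $L^p$-independent spectral bounds. They are the
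processes whose intrinsic growth rate, defined from the resolvent alone, is zero.
The same condition is equivalent to the $L^p$-independence of the whole spectrum
of every generalized non-local Feynman-Kac semigroup of Kato class.
If it holds for one $p\ne2$, it holds for all $1<p<\infty$. In this range it
is stable under comparable changes of the Dirichlet form, while for $p=1$ it is not.
\end{abstract}

\section{Introduction}

The Dirichlet form of a symmetric Markov process controls its Feynman-Kac
semigroups on $L^2$. Gaugeability, decay of survival probabilities and large
deviations concern the same semigroups on $L^\infty$. It is therefore a basic
problem to decide when the two theories give the same exponential rates.

Let $E$ be a Lusin space, $m$ a $\sigma$-finite Borel measure on $E$ with full
support, and $X$ an $m$-symmetric Borel standard process on $E$ with Dirichlet
form $(\sE,\sF)$. Consider the additive functional
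\begin{equation}\label{e:A}
A_t=N^u_t+A^\mu_t+\sum_{0<s\le t}F(X_{s-},X_s).
\end{equation}
Here $N^u$ is the zero energy part in Fukushima's decomposition of
$u(X_t)-u(X_0)$, $A^\mu$ is the continuous additive functional with signed Revuz
measure $\mu$, and $F$ is symmetric. Under Kato class conditions, the generalized
non-local Feynman-Kac semigroup
$$T^A_tf(x)=\E_x\big[e^{A_t}f(X_t)\big]$$
acts on every $L^p(E;m)$. Its $L^p$-spectral bound is
$$\lambda_p(A)=-\lim_{t\to\infty}\frac1t\log\|T^A_t\|_{p,p},$$
and we write $\sigma_p(A)$ for the spectrum of minus its generator on $L^p(E;m)$.
When $A_t=\int_0^tV(X_s)ds$, we write $V$ in place of $A$.

In this paper we characterize the processes for which these objects never depend
on $p$. Let $\tau$ be an independent exponential time of mean one. For $w\ge0$
and $1\le q<\infty$, put
\begin{equation}\label{e:S}
Sw(x)=\E_x\big[w(X_0)\vee w(X_\tau)\big],\qquad
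\gamma_q(X)=\lim_{n\to\infty}\frac1n\log\sup_{w\ge0,\ \|w\|_q\le1}\|S^nw\|_q .
\end{equation}
We call $\gamma_q(X)$ the intrinsic growth rate of $X$. We show in
Theorem \ref{T:main} that, for every such process and every $p\in[1,\infty]$
other than $2$, the following are equivalent:
\begin{description}
\item{(a)} $\lambda_p(V)=\lambda_2(V)$ for every bounded function $V$;
\item{(b)} $\sigma_p(A)=\sigma_2(A)$ for every functional \eqref{e:A} of Kato class;
\item{(c)} $\gamma_1(X)=0$ when $p\in\{1,\infty\}$, and $\gamma_2(X)=0$ when $1<p<\infty$.
\end{description}
There is no assumption of a metric, a heat kernel, a Feller property,
irreducibility or Green-tightness. In particular, equality of the spectral
{\it bounds} for bounded potentials forces equality of the whole {\it spectra}
for all Kato class perturbations. Moreover, the set of $p$ for which (a) holds
can only be $\{2\}$, $(1,\infty)$ or $[1,\infty]$. We also prove that the
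condition $\gamma_2(X)=0$ is unchanged when a regular Dirichlet form is replaced
by one with comparable Beurling-Deny components (Theorem \ref{T:stab}). So for
$1<p<\infty$, property (b) is a bi-Lipschitz invariant of Riemannian manifolds,
with no condition on curvature or completeness.

Earlier work gives sufficient conditions of two kinds. The first kind is
geometric. For Brownian motion on $\bR^n$, Simon \cite{Si} proved the
$L^p$-independence of spectral bounds, and Hempel and Voigt \cite{HV} proved that
of the spectrum. Sturm \cite{St} treated manifolds with Ricci curvature bounded
below and uniformly subexponential volume growth. See \cite{Ar,KuV} for operators
with Gaussian or weighted norm estimates, and \cite{BHK,BK} for graphs.
Heavy-tailed jumps are harder to handle. Recently Kwa\'snicki, Mariano, Panzo and
Wang \cite{KMPW} obtained the $L^p$-independence of spectral bounds for symmetric
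L\'evy processes whose density is square integrable at large times, killed outside
an open set and perturbed by a locally bounded potential that is bounded below.
Results of the second kind impose tightness on the perturbation or on the process.
They were obtained by large deviation methods in \cite{T,TT,DKK}, and by
gaugeability in Chen \cite{C1,C2} and Chen, Kim and Kuwae \cite{CKK}.
The functional \eqref{e:A} is the one studied in \cite{C2}, which is the starting
point of this paper.

Condition (c) can be checked in both directions. On a graph of bounded degree it
means uniformly subexponential volume growth. It holds for every symmetric L\'evy
process on $\bR^n$ that has a density at some time, and for its parts in open
sets. This extends the $L^p$-independence in \cite{KMPW} to the whole spectrum and
to all Kato class functionals \eqref{e:A}. On the other hand, $\gamma_1(X)>0$ for
every symmetric random walk on a group with non-trivial Poisson boundary. Hence,
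for jump processes, subexponential volume growth does not imply $L^p$-independence.

The proof that (c) implies (b) combines the conjugation method of Combes and
Thomas \cite{CT} with weights produced by the iteration of Rubio de Francia
\cite{RdF}. The main point is that (a) implies (c). We show that a function
satisfying a weighted Poincar\'e inequality is dominated pointwise by the resolvent
of a coercive Schr\"odinger operator with bounded potential. This step is in the
spirit of the ground state proofs of Shnol's theorem; see \cite{BP}. We apply it to
the solution of the Bellman equation $\rho w=Sw+g$, and a gluing argument supplies
uniform constants.

Our theorem concerns all perturbations of $X$ at once. When the intrinsic growth
rate is positive, a particular Green-tight perturbation may still have
$L^p$-independent spectral bounds, and for this question the criteria of
\cite{C1,C2,CKK} are not superseded.

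Section \ref{S:2} fixes the setting. Sufficiency is proved in Section \ref{S:3},
the domination argument is given in Section \ref{S:4}, and the characterization
follows in Section \ref{S:5}. Stability is the subject of Section \ref{S:6}, and
Section \ref{S:7} contains the examples.

\section{Kato classes and intrinsic growth rate}\label{S:2}

We use the terminology of \cite{CF}. Let $\sL$, $P_t$, $\zeta$ and $\sF_e$ be the
generator, semigroup, lifetime and extended Dirichlet space of $X$. Functions are
Borel and vanish at the cemetery point, and relations between them hold $m$-a.e.
We write $L^p=L^p(E;m)$, $L^p_+$ for its positive cone, $p'=p/(p-1)$,
$(f,g)=\int fg\,dm$ and $\sE_1(f)=\sE(f,f)+(f,f)$. Let $G(x,dy)$ be the kernel of
$G=(1-\sL)^{-1}$. Then $G1\le1$, and
$$J(dx,dy):=m(dx)G(x,dy)$$
is a symmetric measure. We abbreviate $\chi(x)-\chi(y)$ to $\nabla\chi$.

\begin{defn}
A positive smooth measure $\mu$ is in $\K(X)$ if
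$\|\E_\cdot[A^\mu_t]\|_\infty\to0$ as $t\to0$. A bounded function $F$ on
$E\times E$ vanishing on the diagonal is in $\J(X)$ if
$\|\E_\cdot[\sum_{s\le t}|F|(X_{s-},X_s)]\|_\infty\to0$ as $t\to0$.
We call \eqref{e:A} a Kato functional if $u\in\sF_e$ is bounded with energy
measure $\mu_{\<u\>}\in\K(X)$, $\mu^+\in\K(X)$, $\mu^-$ is smooth, and
$F\in\J(X)$ is symmetric.
\end{defn}

Positive multiples of Kato functionals are Kato functionals. The next lemma is
standard; compare \cite[Theorem 3.5]{C2}.

\begin{lemma}
For a Kato functional $A$, the operators $T^A_t$ are symmetric and satisfy
$\|T^A_t\|_{p,p}\le Ce^{ct}$ for $1\le p\le\infty$. They form a strongly
continuous semigroup on $L^p$ for $p<\infty$.
\end{lemma}

\pf Each term of \eqref{e:A} is invariant under time reversal on $\{t<\zeta\}$;
for $N^u$ see \cite{Fi}. This gives the symmetry. Let $B$ be the compensator of
$\sum F$ and put $M=\sum F-B-M^u$, where $M^u$ is the martingale part in
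Fukushima's decomposition. The martingale $M$ has bounded jumps, so
$\exp(2M-c\<M\>)$ is a supermartingale for some $c$. Both $\<M\>$ and the
variation $|B|$ are of Kato class, and $A\le2\|u\|_\infty+M+|B|+A^{\mu^+}$.
The Cauchy-Schwarz inequality and Khasminskii's lemma give the bound for
$p=\infty$. Duality and interpolation give it for all $p$. By time reversal,
$$\|T^A_tf-P_tf\|_1\le\int|f(x)|\,\E_x\big[|e^{A_t}-1|;\,t<\zeta\big]\,m(dx).$$
The bound for $2A$ provides uniform integrability, so this tends to $0$ as
$t\to0$. Strong continuity on $L^p$ follows by interpolation. \qed

The generator on $L^\infty$ is taken to be the adjoint of the one on $L^1$. We have
\begin{equation}\label{e:basic}
\lambda_p(A)=\lambda_{p'}(A),\qquad \sigma_p(A)=\sigma_{p'}(A),\qquad
\lambda_p(A)=\inf{\rm Re}\,\sigma_p(A).
\end{equation}
The first two identities follow from symmetry. The third is the theorem of Weis
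\cite{W} that growth bound and spectral bound coincide for positive strongly
continuous semigroups on $L^p$, $1\le p<\infty$. The symmetric kernel
$R^A_\alpha=\int_0^\infty e^{-\alpha t}T^A_t\,dt$ is bounded on $L^p$ when
$\alpha>-\lambda_p(A)$. Its non-zero spectrum there is
$\{(\alpha+z)^{-1}:z\in\sigma_p(A)\}$.

The operator in \eqref{e:S} can be written as $Sw=w+Dw$, where
$$Dw(x)=\int_E\big(w(y)-w(x)\big)^+G(x,dy).$$
It is monotone, subadditive, positively homogeneous and continuous along
increasing sequences, and $Gw\le Sw\le w+Gw$. Denote the supremum in \eqref{e:S}
by $\|S^n\|_q$. It is submultiplicative in $n$ and lies in $[1,2^n]$, so
$\gamma_q=\gamma_q(X)$ exists and lies in $[0,\log2]$.

Here is the meaning of $\gamma_1$. Suppose that at each step a controller is
offered a move with law $G(x,\cdot)$ and may decline it. Then $S^n\1_B(x)$ is the
best probability of being in $B$ after $n$ steps. By subadditivity,
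$\|S^n\|_1=\sup_B m(B)^{-1}\int S^n\1_B\,dm$. Thus $\gamma_1$ is the growth rate
of the volume from which a set can be reached.

\begin{defn}
A function $w\ge0$ is $\eps$-flat if $Dw\le\eps w$. A weight is a function
bounded between two positive constants.
\end{defn}

Positive linear combinations of $\eps$-flat functions are $\eps$-flat. If $w$ is
$\eps$-flat, so are $w+c$ and $w\wedge c$ for every constant $c>0$.

\begin{lemma}\label{L:flat}
Let $1\le q<\infty$.
\begin{description}
\item{\rm (i)} If $1\le p\le q$, then $\gamma_q\le(p/q)\gamma_p$.
\item{\rm (ii)} If $\gamma_q<\log(1+\eps)$, there is $C$ such that every
$g\in L^q_+$ has an $\eps$-flat majorant $w$ with $\|w\|_q\le C\|g\|_q$.
\item{\rm (iii)} If such majorants exist for all $g\in L^q_+\cap L^2$, with a
common constant $C$, then $\gamma_q\le\log(1+\eps)$.
\end{description}
\end{lemma}

\pf Jensen's inequality gives $(S^ng)^{q/p}\le S^n(g^{q/p})$, which implies (i).
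For (ii), take $w=\sum_{n\ge0}(1+\eps)^{-n}S^ng$. For (iii), use
$S^ng\le S^nw\le(1+\eps)^nw$ and monotone convergence. \qed

\section{Generalized Feynman-Kac semigroup on weighted spaces}\label{S:3}

Given a weight $w$, a positive kernel $B$ and a function $\varphi\ge0$ on
$(0,\infty)$, let $B[\varphi(r)]$ be the operator with kernel
$\varphi(w(y)/w(x))B(x,dy)$. If $B$ is symmetric, its adjoint is $B[\varphi(1/r)]$.

\begin{lemma}\label{L:comm}
Let $A$ be a Kato functional, and let $\alpha$ be such that $R^{2A}_{2\alpha-1}$
is bounded on $L^1$. For every $\eps$-flat weight $w$,
$$\big\|R^A_\alpha[\,|\sqrt r-1|\,]\big\|_{2,2}
\le2\big(\eps\,\|R^{2A}_{2\alpha-1}\|_{1,1}\big)^{1/2}.$$
In particular, $\|G[\,|\sqrt r-1|\,]\|_{2,2}\le2\sqrt\eps$.
\end{lemma}

\pf Let $B_+=R^A_\alpha[(\sqrt r-1)^+]$. Since $(\sqrt r-1)^2\le r-1$ for
$r\ge1$, the Cauchy-Schwarz inequality gives
\begin{align*}
|B_+f(x)|^2&\le\int_0^\infty e^{-t}\,\E_x\Big[\Big(\frac{w(X_t)}{w(x)}-1\Big)^+\Big]dt
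\ \int_0^\infty e^{-(2\alpha-1)t}\,\E_x\big[e^{2A_t}|f(X_t)|^2\big]dt\\
&\le\eps\,R^{2A}_{2\alpha-1}(|f|^2)(x).
\end{align*}
Hence $\|B_+\|_{2,2}^2\le\eps\|R^{2A}_{2\alpha-1}\|_{1,1}$. As
$1-\sqrt r\le r^{-1/2}-1$ for $r\le1$, the operator in the lemma is dominated by
$B_++B_+^*$. \qed

The next lemma is stated in the generality needed in Section \ref{S:6}.

\begin{lemma}\label{L:transfer}
Let $1\le p<2$ and $\theta>0$, and suppose that $q:=2\theta p/(2-p)\ge1$ and
$\gamma_q(X)=0$. Let $B$ be a positive kernel that is bounded on $L^1$ and
symmetric with respect to a measure $m'$ with $dm'/dm$ a weight. Assume that
\begin{equation}\label{e:small}
\lim_{\eps\to0}\ \sup\big\{\|w^{-\theta}Bw^\theta-B\|_{2,2}:\ w
\hbox{ is an $\eps$-flat weight}\big\}=0 .
\end{equation}
Then $B$ has the same spectrum on $L^p$ and on $L^2$.
\end{lemma}

\pf Suppose $z$ is not in the $L^2$-spectrum. By \eqref{e:small} and a Neumann
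series, there are $\eps,M>0$ such that
$\|w^{-\theta}(z-B)^{-1}w^\theta\|_{2,2}\le M$ for all $\eps$-flat weights $w$.
Let $g$ be an integrable simple function and $f=(z-B)^{-1}g$. By
Lemma \ref{L:flat}(ii), there is an $\eps$-flat $w\ge|g|^{p/q}$ with
$\int w^q\,dm\le C\int|g|^p\,dm$. By truncation we may take $w$ bounded.
For $\delta>0$,
$$\int|f|^2(w+\delta)^{-2\theta}dm\le M^2\int|g|^2(w+\delta)^{-2\theta}dm
\le M^2\int|g|^p\,dm .$$
Let $\delta\downarrow0$. Then $f=0$ on $\{w=0\}$, and H\"older's inequality yields
$$\int|f|^p\,dm\le\Big(\int_{\{w>0\}}|f|^2w^{-2\theta}dm\Big)^{p/2}
\Big(\int w^q\,dm\Big)^{1-p/2}\le M^pC^{1-p/2}\int|g|^p\,dm .$$
So $(z-B)^{-1}$ extends from $L^2\cap L^p$ to a bounded operator on $L^p$, and
the extension inverts $z-B$ there.

This applies to every non-real $z$. Using the norms of $L^r(E;m')$, symmetry and
the Riesz-Thorin theorem give $\|(z-B)^{-1}\|_{2,2}\le\|(z-B)^{-1}\|_{p,p}$ for
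such $z$. The left side tends to infinity as $z$ approaches a point of the
$L^2$-spectrum. Hence that point is also in the $L^p$-spectrum. \qed

\begin{thm}\label{T:suff}
Let $1\le p<2$ and $\gamma_{p/(2-p)}(X)=0$. Then $\sigma_p(A)=\sigma_2(A)$ for
every Kato functional $A$.
\end{thm}

\pf Take $\alpha$ large and apply Lemma \ref{L:transfer} with $\theta=1/2$ and
$B=R^A_\alpha$. Condition \eqref{e:small} holds by Lemma \ref{L:comm}. \qed

\section{Domination by Schr\"odinger resolvents}\label{S:4}

\begin{defn}
Let $K>0$, $f\in L^2_+$ and $g\ge0$. We call $(f,g)$ a $K$-pair if, for every
bounded $\chi\ge0$,
\begin{equation}\label{e:pair}
\int\chi^2f^2\,dm\le K\iint(\nabla\chi)^2f(x)f(y)\,J(dx,dy)+\int\chi^2g^2\,dm .
\end{equation}
\end{defn}

Taking $\chi=1$ gives $\|f\|_2\le\|g\|_2$. A $K$-pair remains one when $g$ is
enlarged, or when both functions are multiplied by the same positive constant.
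Suppose that $(f_n,g_n)$ are $K$-pairs and that $\Phi=(\sum_nf_n^2)^{1/2}\in L^2$.
Since $\sum_nf_n(x)f_n(y)\le\Phi(x)\Phi(y)$,
\begin{equation}\label{e:glue}
\Big(\Phi,\ \sum_ng_n\Big)\hbox{ is a $K$-pair}.
\end{equation}

Put $k_0=3K/(3K+1)$. Let $\sV_K$ be the set of functions $V$ such that
$$0\le V\le3K\qquad\hbox{and}\qquad\int V\psi^2\,dm\le k_0\,\sE_1(\psi)
\quad\hbox{for all }\psi\in\sF .$$
For $V\in\sV_K$ we have $1-\sL-V\ge1-k_0$ on $L^2$. Thus $\lambda_2(V)>-1$, and
$R^V:=R^V_1=(1-\sL-V)^{-1}$ satisfies $\|R^V\|_{2,2}\le3K+1$.

\begin{lemma}\label{L:dom}
Let $(f,g)$ be a $K$-pair and $Z=\{f>2g\}$. Then $f\le3K\,Gf$ on $Z$, the
function $V=\1_Z\,f/Gf$ belongs to $\sV_K$, and $Gf\le2R^Vg$. Consequently
\begin{equation}\label{e:dom}
f\le2g+3K\,Gf\le2g+6K\,R^Vg .
\end{equation}
\end{lemma}

\pf Let $\chi\ge0$ be bounded and vanish off $Z$, and put $\xi=\chi f$. The double
integral in \eqref{e:pair} equals $2\int\chi^2fGf\,dm-2(\xi,G\xi)$, and the last
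term in \eqref{e:pair} is at most $\frac14\|\xi\|_2^2$. Therefore
\begin{equation}\label{e:key}
\frac1{3K}\|\xi\|_2^2+(\xi,G\xi)\le\int\chi^2f\,Gf\,dm .
\end{equation}
As $\chi$ is arbitrary, $0<f\le3K\,Gf$ on $Z$. So $V$ is well defined and
$V\le3K$. Since $(\xi,G\xi)\le\|\xi\|_2^2$, \eqref{e:key} also gives
$$(\xi,G\xi)\le k_0\int_Z\frac{\xi^2}V\,dm .$$
By monotone convergence this holds for every $\xi\ge0$ vanishing off $Z$.
For $\psi\in\sF$, take $\xi=V|\psi|$. Then
$$\int V\psi^2dm=\sE_1(G\xi,|\psi|)\le(\xi,G\xi)^{1/2}\sE_1(\psi)^{1/2}
\le\Big(k_0\int V\psi^2dm\Big)^{1/2}\sE_1(\psi)^{1/2},$$
so $V\in\sV_K$. Finally, $(1-\sL-V)Gf=f\1_{Z^c}$. Hence
$Gf=R^V(f\1_{Z^c})\le2R^Vg$. \qed

\begin{lemma}\label{L:pairs}
\begin{description}
\item{\rm (i)} For each $K$ there are $K'$ and $C$ such that $(R^Vh,\,C\,Gh)$ is a
$K'$-pair for all $V\in\sV_K$ and $h\in L^2_+$.
\item{\rm (ii)} For each $\rho>e^{\gamma_2}$ there are $K$ and $C$ with the
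following property. For every $g\in L^2_+$, the equation $\rho w=Sw+g$ has a
solution $w\in L^2_+$ such that $(w,Cg)$ is a $K$-pair.
\end{description}
\end{lemma}

\pf For $b\ge0$, put $e_\chi(x)=\int|\nabla\chi|\,b(y)\,G(x,dy)$. Suppose that
$f\in L^2_+$, $b\le cf$ and $Gb\le cf$. By the Cauchy-Schwarz inequality,
$\|e_\chi\|_2^2\le c^2\iint(\nabla\chi)^2f(x)f(y)\,J(dx,dy)$. So if
\begin{equation}\label{e:crit}
\|\chi f\|_2\le M\big(\|e_\chi\|_2+\|\chi g\|_2\big)
\quad\hbox{for all bounded }\chi\ge0,
\end{equation}
then $(f,2Mg)$ is a $2M^2c^2$-pair.

(i) The function $f=R^Vh$ satisfies $f=Gb+Gh$ with $b=Vf$, so we may take
$c=3K+1$. We have
$$(I-GV)(\chi f)=\chi\,Gb-G(\chi b)+\chi\,Gh,\qquad
|\chi\,Gb-G(\chi b)|\le e_\chi .$$
The operator $(I-GV)^{-1}=I+R^VV$ has $L^2$-norm at most $M=1+3K(3K+1)$.
Thus \eqref{e:crit} holds with $g=Gh$.

(ii) Let $M=\sum_{k\ge0}\rho^{-k-1}\|S^k\|_2<\infty$. Set $w_0=0$ and
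$w_{n+1}=(Sw_n+g)/\rho$. This sequence increases and is bounded by
$\sum_k\rho^{-k-1}S^kg\in L^2$, so its limit $w$ is a solution. As
$Gw\le Sw\le\rho w$, we may take $f=b=w$ and $c=\rho$. The inequality
$$\chi(x)\big(w(x)\vee w(y)\big)\le(\chi w)(x)\vee(\chi w)(y)+|\nabla\chi|\,w(y)$$
gives $\chi Sw\le S(\chi w)+e_\chi$. Hence
$\rho\chi w\le S(\chi w)+e_\chi+\chi g$, and by iteration
$$\chi w\le\rho^{-n}S^n(\chi w)+\sum_{k<n}\rho^{-k-1}S^k(e_\chi+\chi g).$$
Taking $L^2$-norms and letting $n\to\infty$, we obtain \eqref{e:crit}. \qed

The hypothesis of the next theorem concerns one potential at a time, but its
conclusion is uniform.

\begin{thm}\label{T:unif}
Let $1\le p<2$, and suppose that $\lambda_p(V)=\lambda_2(V)$ for every bounded
$V$. Then for each $K$ there is $C$ such that $\|f\|_p\le C\|g\|_p$ for all
$K$-pairs $(f,g)$.
\end{thm}

\pf For every $K$ and $V\in\sV_K$ we have $\lambda_p(V)=\lambda_{p'}(V)>-1$.
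So $R^V$ is bounded on $L^p$ and on $L^{p'}$.

{\it Step 1.} We claim that for each $K$ there is $C$ with
$\|f\|_{p'}\le C(\|g\|_{p'}+\|g\|_2)$ for all $K$-pairs. If not, there are
$K$-pairs with $\|g_n\|_{p'}+\|g_n\|_2\le2^{-n}$ and $\|f_n\|_{p'}\ge n$. As
$\|f_n\|_2\le2^{-n}$, the function $\Phi=(\sum f_n^2)^{1/2}$ is in $L^2$. By
\eqref{e:glue} and \eqref{e:dom}, $\Phi\in L^{p'}$. This contradicts
$\Phi\ge f_n$ and proves the claim. Applying it to the pairs of
Lemma \ref{L:pairs}(i), we get
\begin{equation}\label{e:dual}
\sup_{V\in\sV_K}\|R^Vh\|_{p'}<\infty\qquad\hbox{for every }h\in L^1_+\cap L^\infty .
\end{equation}

{\it Step 2.} Suppose the theorem fails. Then there are $K$-pairs with
$\|g_n\|_p\le2^{-n}$ and $\|f_n\|_p\ge n$. Put
$$g=\sum_ng_n\in L^p,\qquad\Phi_N=\Big(\sum_{n\le N}f_n^2\Big)^{1/2},\qquad
\Phi=\lim_{N\to\infty}\Phi_N .$$
Each $(\Phi_N,g)$ is a $K$-pair. Let $Z_N$ and $V_N\in\sV_K$ be given by
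Lemma \ref{L:dom}. For $h\in L^1_+\cap L^\infty$,
\begin{equation}\label{e:lim}
(G\Phi_N,h)\le2\,(g,R^{V_N}h),
\end{equation}
and the right side is bounded in $N$ by \eqref{e:dual}. Choosing $h>0$, we see
that $G\Phi<\infty$. Hence $\Phi\le2g+3K\,G\Phi<\infty$.

The sets $Z_N$ increase to $Z=\{\Phi>2g\}$, and $G\Phi>0$ on $Z$. So
$V_N\to V:=\1_Z\,\Phi/G\Phi$ a.e. By dominated convergence, $V\in\sV_K$ and
$$R^{V_N}h-R^Vh=R^{V_N}(V_N-V)R^Vh\to0\quad\hbox{in }L^2 .$$
This sequence is bounded in $L^{p'}$, and $L^2\cap L^p$ is dense in $L^p$.
Therefore $(g,R^{V_N}h)\to(g,R^Vh)=(R^Vg,h)$. Now \eqref{e:lim} gives
$G\Phi\le2R^Vg\in L^p$. So $\Phi\in L^p$, which contradicts $\Phi\ge f_n$. \qed

\section{$L^p$-independence of spectral bounds and spectra}\label{S:5}

\begin{thm}\label{T:main}
Let $X$ be an $m$-symmetric Borel standard process on a Lusin space, and let
$p\in[1,\infty]$, $p\ne2$. The following are equivalent.
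\begin{description}
\item{\rm (i)} $\lambda_p(V)=\lambda_2(V)$ for every bounded function $V$.
\item{\rm (ii)} $\lambda_p(A)=\lambda_2(A)$ for every Kato functional $A$.
\item{\rm (iii)} $\sigma_p(A)=\sigma_2(A)$ for every Kato functional $A$.
\item{\rm (iv)} $\gamma_1(X)=0$ if $p\in\{1,\infty\}$, and $\gamma_2(X)=0$ if
$1<p<\infty$.
\end{description}
Moreover, if $\gamma_q(X)=0$ for one $q\in[1,\infty)$, then $\gamma_q(X)=0$ for
all $q\in(1,\infty)$.
\end{thm}

\pf By \eqref{e:basic} we may assume $1\le p<2$, and (iii) implies (ii).
Clearly (ii) implies (i).

Assume (i). Fix $\rho>e^{\gamma_2}$, let $g\in L^2_+\cap L^p$, and let $w$ be the
solution in Lemma \ref{L:pairs}(ii). Then $\rho w$ is a $(\rho-1)$-flat majorant
of $g$. By Theorem \ref{T:unif}, $\|w\|_p\le C\|g\|_p$ with $C$ independent of $g$.
Lemma \ref{L:flat}(iii) gives $\gamma_p\le\log\rho$. Letting $\rho$ decrease to
$e^{\gamma_2}$ and using Lemma \ref{L:flat}(i), we obtain
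$$\gamma_p\le\gamma_2\le\frac p2\,\gamma_p .$$
Since $p<2$ and $\gamma_p$ is finite, $\gamma_p=\gamma_2=0$. In particular (iv) holds.

Next, suppose that $\gamma_q=0$, and put $\tilde q=2q/(q+1)\in[1,2)$. Then
$\tilde q/(2-\tilde q)=q$, so Theorem \ref{T:suff} gives (iii) for the exponent
$\tilde q$. By the previous paragraph, $\gamma_{\tilde q}=0$. The iterates of
$q\mapsto\tilde q$ converge to $1$. Together with Lemma \ref{L:flat}(i), this
proves the last assertion of the theorem.

Finally, (iv) now implies $\gamma_{p/(2-p)}=0$, and (iii) follows from
Theorem \ref{T:suff}. \qed

\begin{cor}
The set of $p\in[1,\infty]$ for which {\rm (i)} holds is $\{2\}$, $(1,\infty)$ or
$[1,\infty]$.
\end{cor}

All three cases occur; see Examples 7.1 and 7.5.

\section{Stability under changes of the Dirichlet form}\label{S:6}

In this section $E$ is a locally compact separable metric space and $(\sE,\sF)$ is
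regular. Write its Beurling-Deny decomposition as
$$\sE(u,u)=\int d\Gamma(u)+\iint(\nabla u)^2\,j(dx,dy)+\int u^2\,d\kappa ,$$
where $\Gamma(u)$ is the energy measure of the strongly local part $\sE^c$, and
quasi-continuous versions are used. Let $\sF_b=\sF\cap L^\infty$ and
$\sA=\sF_b+\bR$, with $\Gamma(u+c)=\Gamma(u)$. The algebra $\sA$ is stable under
$C^1$ compositions and contains $\sF_b$ as an ideal. For $\chi,v\in\sA$ with
$v\ge0$, put
$$Q_v(\chi)=\int v^2\,d\Gamma(\chi)+\iint(\nabla\chi)^2v(x)v(y)\,j(dx,dy).$$
For $f\in L^1_+\cap L^\infty$ and a real function $U$ with $|U|\le1$, put
$$\Theta(f,U)=\frac12\iint(\nabla U)^2f(x)f(y)\,J(dx,dy).$$

\begin{lemma}\label{L:form}
Let $f\in L^1_+\cap L^\infty$, $h=Gf$, $\delta>0$ and $H=h+\delta$.
\begin{description}
\item{\rm (i)} $\sE_1(\chi h)=Q_h(\chi)+\int\chi^2hf\,dm$ for $\chi\in\sA$.
\item{\rm (ii)} For $0\le u\in\sF_b$ and $0<a\le1/2$,
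$$\int\frac{u^2f}H\,dm\le2\sE_1(u),\qquad Q_u(\log H)\le4\sE_1(u),\qquad
Q_u(H^a)\le4a^2\sE_1(H^au).$$
\item{\rm (iii)} $\Theta(f,U)=\inf\big\{Q_h(\chi)+\int(\chi-U)^2fh\,dm:\
\chi\in\sA,\ |\chi|\le1\big\}$.
\end{description}
\end{lemma}

\pf (i) The Leibniz rule gives $\sE_1(\chi h)-\sE_1(h,\chi^2h)=Q_h(\chi)$.

(ii) Let $\ell=\log H$. We expand $\int u^2f/H\,dm=\sE_1(h,u^2/H)$. The strongly
local part is
$$2\int u\,d\Gamma(u,\ell)-\int u^2d\Gamma(\ell)
\le2\int d\Gamma(u)-\frac12\int u^2d\Gamma(\ell).$$
For the jump part, put $s=H(x)/H(y)$. A direct computation gives
\begin{align*}
&2(\nabla u)^2-8u(x)u(y)\sinh^2(\nabla\ell/4)-\nabla H\cdot\nabla(u^2/H)\\
&\qquad=\big(u(x)-\sqrt s\,u(y)\big)^2+\big(u(y)-u(x)/\sqrt s\big)^2\ge0 .
\end{align*}
In the remaining two terms we use $h/H\le1$. Altogether,
$\int u^2f/H\,dm+\frac12\Psi(u)\le2\sE_1(u)$, where
$$\Psi(u)=\int u^2d\Gamma(\ell)+16\iint u(x)u(y)\sinh^2(\nabla\ell/4)\,j(dx,dy).$$
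Clearly $Q_u(\ell)\le\Psi(u)$. Since $\sinh(at/2)\le2a\sinh(t/4)$ for $t\ge0$,
we also have $Q_u(H^a)\le a^2\Psi(H^au)$.

(iii) Let $k=G(Uf)$, so that $|k|\le h$ and $\Theta(f,U)=\int U^2fh\,dm-(Uf,k)$.
By (i),
$$\sE_1(\chi h-k)=Q_h(\chi)+\int(\chi-U)^2fh\,dm-\Theta(f,U).$$
It remains to make the left side small. The functions $\chi_\delta=k/(h+\delta)$
lie in $\sA$ and satisfy $|\chi_\delta|\le1$. As $\delta\to0$, $\chi_\delta h\to k$
in $L^2$. The map $(k,h)\mapsto kh/(h+\delta)$ is Lipschitz on $\{|k|\le h\}$,
uniformly in $\delta$, so $\sE_1(\chi_\delta h)$ stays bounded. By the Banach-Saks
theorem, convex combinations of the $\chi_\delta h$ converge to $k$ in $\sF$. \qed

Now let $(\sE',\sF)$ be a regular Dirichlet form on $L^2(E;m')$ with the same
domain, and use primes for the objects attached to it. Assume that, for some
$\Lambda\ge1$,
\begin{equation}\label{e:comp}
\hbox{each of }m',\ \sE'^c,\ j',\ \kappa'\hbox{ lies between $\Lambda^{-1}$ and
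$\Lambda$ times its counterpart for $X$.}
\end{equation}
Then the same bounds hold for $\Gamma'$, and hence for $Q'$. This is Le Jan's
domination principle; it follows by letting $t\to\infty$ in
$\sE^c(v\cos t\chi)+\sE^c(v\sin t\chi)=\sE^c(v)+t^2\int v^2d\Gamma(\chi)$.
In the rest of this section, flatness refers to $X$, and $C$ denotes constants
depending only on $\Lambda$.

\begin{lemma}\label{L:wt}
Let $a=1/(4\Lambda)$. Then $\|w^aG'w^{-a}\|_{2,2}\le C$ for every $1$-flat weight $w$.
\end{lemma}

\pf Let $B$ be a set of finite measure, $f=w\1_B$, and $H=Gf+\delta$ with
$0<\delta\le\inf w$. Since $Gw\le2w$, we have $H\le3w$. Let
$g\in L^1_+\cap L^\infty$, $v=G'g$ and $u=H^av$. We use Lemma \ref{L:form}(i) for
$X'$ and Lemma \ref{L:form}(ii) for $X$ to get
$$\sE'_1(u)=Q'_v(H^a)+\int H^{2a}vg\,dm'
\le4a^2\Lambda^2\sE'_1(u)+\Lambda\|u\|_2\|H^ag\|_2 .$$
As $4a^2\Lambda^2=1/4$, it follows that $\sE_1(u)\le C\|w^ag\|_2^2$. By
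Lemma \ref{L:form}(ii) again,
$$\int_Bw^{2a}v^2dm=\int(f/H)^{2a}u^2dm\le\int(1+f/H)u^2dm\le3\sE_1(u).$$
Now let $B$ increase to $E$. \qed

\begin{lemma}\label{L:theta}
For $N\ge2$, $f\in L^1_+\cap L^\infty$ and $|U|\le1$,
$$\Theta'(f,U)\le2\Lambda N^4\,\Theta(f,U)+C(\log N)^{-2}\|f\|_2^2 .$$
\end{lemma}

\pf Let $h=Gf$, $h'=G'f$, $H=h+\delta$ and $H'=h'+\delta$. Note that
$\sE'_1(h')\le\Lambda\|f\|_2^2$. Choose a $C^1$ function $\eta_0:\bR\to[0,1]$ that
equals $1$ on $(-\infty,1]$, vanishes on $[2,\infty)$ and has slope at most $2$
in absolute value. Put
$$\eta=\eta_0\Big(\frac{\log H'-\log H}{\log N}\Big)\in\sA .$$
Then $h'\le N^2H$ on $\{\eta>0\}$, and $h'\ge(N-1)H$ on $\{\eta<1\}$. Let
$\chi\in\sA$ with $|\chi|\le1$. We apply Lemma \ref{L:form}(iii) for $X'$ with the
test function $\eta\chi$. By the Leibniz rule and the bound
$|\nabla(\eta\chi)|\le(\eta(x)\wedge\eta(y))|\nabla\chi|+|\nabla\eta|$,
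$$\Theta'(f,U)\le2\Lambda N^4\Big(Q_H(\chi)+\int(\chi-U)^2fH\,dm\Big)
+2Q'_{h'}(\eta)+\frac{2\Lambda}{N-1}\int\frac{h'^2f}H\,dm .$$
Lemma \ref{L:form}(ii), applied to both processes with $u=h'$, bounds the last two
terms by $C(\log N)^{-2}\|f\|_2^2$. Let $\delta\to0$, and then take the infimum
over $\chi$ using Lemma \ref{L:form}(iii). \qed

\begin{thm}\label{T:stab}
Under \eqref{e:comp}, $\gamma_2(X)=0$ if and only if $\gamma_2(X')=0$. Thus, for
$1<p<\infty$, the properties in Theorem \ref{T:main} hold for $X$ if and only if
they hold for $X'$.
\end{thm}

\pf By symmetry it suffices to treat the case $\gamma_2(X)=0$. Let $\eps\le1$, let
$w$ be an $\eps$-flat weight, and put $\phi(r)=1\wedge(\log r)^2$. Since
$\phi(r)\le3|\sqrt r-1|$, Lemma \ref{L:comm} gives
$\|G[\phi]\|_{2,2}\le6\sqrt\eps$.

Apply Lemma \ref{L:theta} to $U=\cos(t\log w)$ and to $U=\sin(t\log w)$, add the two
inequalities, and integrate over $t\in[0,1]$. The function
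$\int_0^1(2-2\cos(t\log r))\,dt$ lies between two constant multiples of $\phi(r)$.
So we obtain a bound for the quadratic form of the positive symmetric kernel
$G'[\phi]$ on non-negative functions, and hence
$$\|G'[\phi]\|_{2,2}\le CN^4\sqrt\eps+C(\log N)^{-2}\qquad\hbox{for all }N\ge2 .$$
Thus $\|G'[\phi]\|_{2,2}\to0$ as $\eps\to0$, uniformly in $w$. Let $a$ be as in
Lemma \ref{L:wt} and $\theta=a/2$. We have
$|r^\theta-1|^2\le\phi(r)(r^a+r^{-a})$. By the Cauchy-Schwarz inequality and
Lemma \ref{L:wt},
$$\big\|G'[\,|r^\theta-1|\,]\big\|_{2,2}^2
\le\|G'[\phi]\|_{2,2}\,\|G'[r^a+r^{-a}]\|_{2,2}\le C\|G'[\phi]\|_{2,2}.$$

Let $V$ be bounded, and let $B$ be the resolvent of order $1+\|V\|_\infty$ of the
Feynman-Kac semigroup of $X'$ with potential $V$. Then $B\le G'$ as kernels, so $B$
satisfies \eqref{e:small}. Lemma \ref{L:transfer} applies with $q=2$ and
$p=2/(1+\theta)$. Hence $X'$ has property (i) of Theorem \ref{T:main} for this $p$,
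and $\gamma_2(X')=0$. \qed

\section{Examples}\label{S:7}

We begin with a tool for verifying that $\gamma_1=0$.

\begin{lemma}\label{L:tool}
Suppose there is $t_0>0$ with the following property. For all $\eps,\eta>0$ there
is $C$ such that every $g\in L^1_+$ admits an $\eps$-flat $w$ with
$\|w\|_1\le C\|g\|_1$ and $\|(P_{t_0}g-w)^+\|_1\le\eta\|g\|_1$. Then $\gamma_1=0$.
\end{lemma}

\pf Fix $\eps\in(0,1)$ and put $\lambda=\eps^{-1}-1$. For $g\in L^1_+$, let
$$\bar g=g+\eps^{-1}\int_0^{t_0}e^{\lambda t}P_tg\,dt,\qquad
\hat g=\eps^{-1}e^{\lambda t_0}Gg .$$
We have $(1-\sL)\int_0^{t_0}e^{\lambda t}P_tg\,dt=\bar g-e^{\lambda t_0}P_{t_0}g$,
and so $G\bar g\le\eps\bar g+\eps P_{t_0}\hat g$. Take
$\eta=\eps e^{-\lambda t_0}/2$ and $g_0=g$. Inductively, let $w_n$ be the flat
function provided for $\hat g_n$, and put $g_{n+1}=(P_{t_0}\hat g_n-w_n)^+$. Then
$\|g_n\|_1\le2^{-n}\|g\|_1$. So $w=\sum_n(\bar g_n+w_n)$ is a majorant of $g$ with
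$\|w\|_1\le C'\|g\|_1$, and
$$Dw\le\sum_n(G\bar g_n+Dw_n)\le\eps\sum_n(\bar g_n+g_{n+1}+2w_n)\le2\eps w .$$
Now use Lemma \ref{L:flat}(iii). \qed

For instance, if $m(E)<\infty$ and some $P_t$ maps $L^2$ boundedly into $L^\infty$,
as in \cite[Theorem 4.1]{C2}, the lemma applies with $t_0=2t$ and constant $w$.

\bigskip\noindent{\bf Example 7.1 (Graphs of bounded degree)}
Let $X$ be the continuous time walk with unit conductances on a connected graph of
bounded degree, with counting measure $m$ and graph distance $d$. There is $c>0$
with $G(x,y)\ge c$ for all neighbors $x,y$. So an $\eps$-flat majorant of
$\1_{\{z\}}$ is at least $(1+\eps/c)^{-d(z,\cdot)}$. By Lemma \ref{L:flat}(ii),
$\gamma_q=0$ therefore forces $\sup_zm(B(z,r))=e^{o(r)}$. Conversely, under this
growth condition, $\sum_zg(z)e^{-\delta d(z,\cdot)}$ is a majorant of $g$ with norm
at most $C_\delta\|g\|_1$ in $L^1$. It is $\eps$-flat for small $\delta$, because
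$d(X_0,X_\tau)$ has a uniform exponential moment. So on these graphs $\gamma_1=0$,
$\gamma_2=0$ and uniformly subexponential growth, the sufficient condition of
\cite{BHK}, are equivalent.

\bigskip\noindent{\bf Example 7.2 (L\'evy processes)}
Let $X$ be a symmetric L\'evy process on $\bR^n$ such that $X_{t_0}-X_0$ has a
density $k$ for some $t_0>0$. We show that $\gamma_1=0$. As in \cite{KMPW}, we
separate short and long displacements.

Let $\pi$ be the law of $X_\tau-X_0$. Given $\eps>0$, choose $R>0$ so that the
restriction $\pi_R$ of $\pi$ to $\{|y|>R\}$ has mass at most $\eps/4$. Choose
$\delta$ with $e^{\delta R}=1+\eps/2$, and put
$$\omega=e^{-\delta|\cdot|}*\sum_{i\ge0}(2\pi_R/\eps)^{*i}.$$
Then $\omega$ is integrable and strictly positive, $\pi_R*\omega\le\eps\omega/2$,
and $\omega(x+y)\le e^{\delta|y|}\omega(x)$. Hence $\omega$ is $\eps$-flat. Since
$\|(k-C\omega)^+\|_1\to0$ as $C\to\infty$, Lemma \ref{L:tool} applies with
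$w=C\omega*g$.

The resolvent of the part process $X^U$ in an open set $U$ is dominated by $G$, so
restrictions of flat functions are flat for $X^U$. Theorem \ref{T:main} shows that
{\it $\sigma_p(A)$ is independent of $p\in[1,\infty]$ for every open set $U$ and
every Kato functional $A$ of $X^U$.} No moment or regularity of the L\'evy measure
is needed. By Theorem \ref{T:stab}, the conclusion persists for $1<p<\infty$ if
the jumping measure is multiplied by any symmetric measurable function bounded
between two positive constants.

\bigskip\noindent{\bf Example 7.3 (Stable-like processes and symmetric diffusions)}
Let $(E,d)$ be a metric space in which $v(x,r)=m(B(x,r))$ is finite and doubling.
Suppose that, for some $\beta\in(0,1)$, $X$ has a transition density with
$$p(t,x,y)\le\frac{Ce^{t/2}}{v(x,1+d(x,y))\,(1+d(x,y))^\beta}
\qquad\hbox{whenever }t+d(x,y)\ge1 .$$
This covers the stable-like processes on $d$-sets of \cite{CK} and the uniformly
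elliptic diffusions, which are the examples in \cite{C2}. For $R\ge2$ and $z\in E$,
let $s=R+d(x,z)$ and
$$\omega_z(x)=\int_s^\infty\frac{dr}{v(z,r)\,r^{1+\beta}} .$$
This is comparable to $v(x,s)^{-1}s^{-\beta}$, and
$\|\omega_z\|_1\le R^{-\beta}/\beta$. If $d(x,y)\le s/2$, then
$|\omega_z(y)-\omega_z(x)|\le Cs^{-1}d(x,y)\omega_z(x)$, and
$\int_{\{d\le s/2\}}d(x,y)G(x,dy)\le Cs^{1-\beta}$. On $\{d(x,y)>s/2\}$ we have
$G(x,dy)\le C\omega_z(x)m(dy)$. Hence $\omega_z$ is $CR^{-\beta}$-flat, with $C$
independent of $R$ and $z$. As $p(1,x,z)\le C_R\,\omega_z(x)$, Lemma \ref{L:tool}
applies with $w=C_R\int\omega_z\,g(z)\,m(dz)$. So $\gamma_1=0$, and for these
processes no Green-tightness is needed.

\bigskip\noindent{\bf Example 7.4 (Random walks on groups)}
Let $E$ be a countable group with counting measure. Let $X$ jump from $x$ to $xa$ at
rate $\nu(a)$, where $\nu$ is a symmetric probability measure whose support
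generates $E$. The following is proved by an entropy argument of the kind used by
Kaimanovich and Vershik \cite{KV}.

\begin{lemma}
If $\gamma_1(X)=0$, then every bounded harmonic function of $X$ is constant.
\end{lemma}

\pf We have $G(x,y)=\pi(x^{-1}y)$ for a symmetric probability $\pi>0$. For
$\delta>0$, let $f=\sum_{n\ge0}\delta(1+\delta)^{-n-1}\pi^{*n}$. This is a symmetric
probability with $Gf\le(1+\delta)f$. Take an $\eps$-flat $w\ge f$ with
$\|w\|_1\le C_\eps$, and put $h=\log(w/f)\ge0$. By Jensen's inequality,
$(f,h)\le\log C_\eps$. With $r=f(x)/f(y)$ and $s=w(x)/w(y)$, symmetry gives
$$\delta\log C_\eps\ge(Gf-f,h)=\sum_{f(x)>f(y)}G(x,y)f(y)(r-1)\log(r/s).$$
Since $\log(r/s)\ge1-s/r$, we have $(r-1)\log(r/s)\ge(r-1)^2/r-(s-1)^+$ for
$r\ge1$. The flatness of $w$ then yields
$$\sum_{f(x)>f(y)}G(x,y)\frac{(f(x)-f(y))^2}{f(x)}\le\eps+\delta\log C_\eps .$$
By the Cauchy-Schwarz inequality,
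$\sum_a\pi(a)\|f(\cdot\,a)-f\|_1\le2(\eps+\delta\log C_\eps)^{1/2}$. As $\eps$ is
arbitrary and $f(x)=f(x^{-1})$, it follows that $\|f(a^{-1}\cdot)-f\|_1\to0$ as
$\delta\to0$, for each $a$. A bounded harmonic function satisfies
$\varphi(a)=\sum_x\varphi(x)f(a^{-1}x)$, so it is constant. \qed

By \cite{FHTV}, every finitely generated group that is not virtually nilpotent
carries a symmetric, fully supported $\nu$ with a non-constant bounded harmonic
function. By Theorem \ref{T:main}, this walk has a bounded potential with
$\lambda_\infty(V)\ne\lambda_2(V)$. This applies to all groups of intermediate
growth, although their volume growth is uniformly subexponential.

\bigskip\noindent{\bf Example 7.5 (Instability at $p=1$)}
We adapt a construction of Lyons \cite{L}. Let $E$ be the binary tree of finite
words in $\{0,1\}$, and let $|x|$ be the length of $x$. For $X$, all edges have
conductance $1$. For $X'$, the edge from $x$ to $x1$ has conductance $2$ instead.
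In both cases $\sF$ is the closure of the finitely supported functions.

The jump chain of $X'$ started at the root converges to an infinite word, whose law
is given by the unit current flow. By self-similarity its letters are independent,
and each equals $1$ with some probability $\beta>1/2$. Fix $b\in(1/2,\beta)$. Call a
non-empty word $x$ {\it heavy} if the proportion of $1$'s among its last
$\lceil\sqrt{|x|}\,\rceil$ letters exceeds $b$. For both processes, let
$m(x)=(1+|x|)^{-1}$ if $x$ is heavy, and $m(x)=(1+|x|)^{-2}$ otherwise. Then
\eqref{e:comp} holds.

By the Borel-Cantelli lemma, all but finitely many prefixes of the limit word of
$X'$ are heavy. So the mean holding times along its path have infinite sum, and
$X'$ is conservative. Thus $\lambda_\infty(0)=0$ for $X'$. But $\lambda_2(0)>0$,
because the tree is non-amenable and $m\le1$. Hence $\gamma_1(X')>0$.

For $X$, the Green function is at most $C2^{-d(x,y)}$. Let $\bar m_i(z)$ be the
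average of $m$ over the $2^i$ descendants of $z$ at distance $i$, and let $n=|z|$.
Except for $O(\sqrt{n+1})$ values of $i$, the proportion of heavy words among these
descendants is at most $e^{-c\sqrt{n+i}}$. So
$\sum_i\bar m_i(z)\le C(1+n)^{-1/2}$. Summing over the ancestors of $x$, we get
$$G1(x)\le\E_x[\zeta]\le C\sum_{k=0}^{|x|}2^{-k}(1+|x|-k)^{-1/2}\to0
\qquad\hbox{as }|x|\to\infty .$$
For bounded $V$ and $\alpha=1+\|V\|_\infty$, the operator $R^V_\alpha\le G$ is
therefore a norm limit of operators of finite rank on $L^1$ and on $L^2$. Consistent
compact operators have the same spectrum \cite[Corollary 1.6.2]{D}. So
$\gamma_1(X)=0$ by Theorem \ref{T:main}.

Thus Theorem \ref{T:stab} fails for $\gamma_1$. That theorem also gives
$\gamma_2(X')=0$, so the spectra of all Kato class Feynman-Kac semigroups of $X'$
agree with their $L^2$-spectra exactly for the exponents $1<p<\infty$.

\end{document}
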